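\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Determinants of cusp forms of half-integral weight and congruences between Cohen's Eisenstein series and Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $H$ be Cohen's Eisenstein series of weight $k+\frac12$, and let $p$ divide the numerator of its constant term. Under a Gorenstein condition which follows from Vandiver's conjecture, we show that $H$ is non-zero modulo $p$ and is congruent to a cuspidal Hecke eigenform. This rests on an unconditional period relation: up to small primes and powers of $\pi$, the Gram determinant of the integral cusp forms of weight $k+\frac12$ equals the determinant of the even periods in weight $2k$.
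\end{abstract}

\section{Introduction}

The cusp form $\delta=q-56q^{4}+120q^{5}-\cdots$ of weight $13/2$ corresponds to $\Delta$ under the Shimura correspondence, and it inherits Ramanujan's congruence:
$$
	\delta\equiv -252\,H \bmod 691.
$$
Here $H$ is Cohen's Eisenstein series \cite{cohen}. In weight $k+\frac12$, its constant term is $\zeta(1-2k)$ and its $|D|$-th coefficient is $L(1-k,\chi_{D})$. Koblitz \cite{koblitz} raised the question of whether Eisenstein congruences always descend to half-integral weight in this way. Further cases were obtained in \cite{AK} and \cite{DG}.

Hill \cite{hill} proved a general theorem in this direction. In the present setting it says that if $d$ is a common denominator of the coefficients of $H/\zeta(1-2k)$, then $dH/\zeta(1-2k)$ is congruent to a cusp form modulo $d$. Two questions remain: what is $d$, and can the cusp form be an eigenform? A prime $p$ dividing $\zeta(1-2k)$ might divide every value $L(1-k,\chi_{D})$, and then there would be no congruence modulo $p$ at all. As far as we know, this has only been ruled out by computing individual $L$-values.

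We shall answer both questions (Theorem \ref{main}) for every $k$ and every prime satisfying Vandiver's conjecture, and so for all $p<2^{31}$.

The same difficulty occurs for a cuspidal eigenform $f$ of weight $2k$. The central values of its quadratic twists are a constant times the squares of the coefficients of a form of weight $k+\frac12$. Ono and Skinner \cite{OS} and Bruinier \cite{bruinier} obtain twists whose central value is prime to $p$ for all but finitely many $p$, but their methods say nothing about the primes dividing this constant. Prasanna \cite{prasanna} studied its integrality and its relation to Petersson norms. We determine the constant at primes $p>2k+1$ in terms of congruence numbers (Theorem \ref{twists}).

The proofs run as follows. Shintani's cycle integrals give an integral symmetric pairing on the dual of the lattice of forms of weight $k+\frac12$. Hill's theorem says that the constant term is a primitive vector in this dual lattice, and the pairing sends that vector to a multiple of $H$. It is therefore enough to show that the pairing is perfect. Its discriminant is a ratio of Gram determinants and period determinants. We express these by values of Selberg zeta functions, which then cancel because of the Shimura correspondence for Maass forms. The outcome is the period relation of Theorem \ref{period}.

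The idea of comparing integral structures by matching Laplace spectra comes from work of Calegari and Venkatesh \cite{CV} and Freixas i Montplet \cite{freixas} on the Jacquet--Langlands correspondence. Our Sections \ref{gramsection} and \ref{transfersection} are direct substitutes for the arithmetic Riemann--Roch theorem and for Fried's theorem \cite{fried}. The first of them uses the existence of modular forms of every real weight on $\mathrm{SL}_{2}(\Z)$, which Hill shows to fail on $\mathrm{SO}^{+}(2,l)$ for $l\ge3$.

\section{Statement of the results}

Fix an integer $k\ge2$, and put $w=2k-2$ and $\Gamma=\mathrm{PSL}_{2}(\Z)$. Let $M_{2k}\supset S_{2k}$ be the spaces of modular forms and cusp forms of level 1, and let $M^{+}_{k+1/2}\supset S^{+}_{k+1/2}$ be Kohnen's plus spaces on $\Gamma_{0}(4)$. For any of these spaces $M$, we write $M(\Z)$ for the forms with integer coefficients and $M(A)=M(\Z)\otimes A$. The letters $D,D'$ denote fundamental discriminants of sign $(-1)^{k}$, possibly equal to 1. We write $c_{D}(g)$ for the $|D|$-th coefficient of $g$, and $c_{0}(g)$ for its constant term. The two Eisenstein series are
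$$
	G=\tfrac12\zeta(1-2k)+\sum_{m\ge1}\sigma_{2k-1}(m)q^{m}\in M_{2k}
$$
and $H\in M^{+}_{k+1/2}$, with $c_{0}(H)=\zeta(1-2k)$ and $c_{D}(H)=L(1-k,\chi_{D})$.

By \cite{kohnen80}, the spaces $M_{2k}$ and $M^{+}_{k+1/2}$ are isomorphic Hecke modules, with $T_{\ell}$ acting on the second as $T^{+}(\ell^{2})$. The coefficient of $q^{|D|m^{2}}$ in $g$ is
\begin{equation}
	\label{squares}
	\sum_{d|m}\mu(d)\chi_{D}(d)d^{k-1}c_{D}(T_{m/d}\,g).
\end{equation}

Let $p\ge5$ be prime and fix an isomorphism $\C\cong\overline{\Q}_{p}$. Let $\T$ be the $\Z_{p}$-algebra generated by all the $T_{m}$ on $M_{2k}(\Z_{p})$, and let $\e$ be the maximal ideal generated by $p$ and the $T_{m}-\sigma_{2k-1}(m)$. We call $(p,2k)$ \emph{irregular} if $p$ divides the numerator of $\zeta(1-2k)$. Our hypothesis is:
\begin{itemize}
	\item[(G)]
	if $(p,2k)$ is irregular then $\T_{\e}$ is Gorenstein.
\end{itemize}
This depends only on $2k$ modulo $p-1$, and it follows from Vandiver's conjecture for $p$ (see \cite{BP}). Hence it holds for all $k$ when $p<2^{31}$ \cite{HHO}.

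\begin{theorem}
	\label{main}
	Let $(p,2k)$ be irregular and assume (G).
	\begin{itemize}
		\item[(a)]
		The value $L(1-k,\chi_{D})$ is a $p$-adic unit for infinitely many $D$.
		\item[(b)]
		There is an isomorphism of $\T$-modules
		$M^{+}_{k+1/2}(\Z_{p})_{\e}\cong M_{2k}(\Z_{p})_{\e}$ taking $H$ to $G$.
		\item[(c)]
		Let $f\in S_{2k}$ be a normalized eigenform with $f\equiv G$ modulo a proper ideal $\mathfrak{a}$ of $\overline{\Z}_{p}$.
		Then the corresponding eigenform $g\in S^{+}_{k+1/2}$ can be scaled so that $g\equiv H\bmod\mathfrak{a}$.
	\end{itemize}
\end{theorem}

It is well known that such an $f$ exists when $\mathfrak{a}$ is the maximal ideal. Part (a) shows that the power of $p$ in Hill's modulus $d$ is the full power dividing $\zeta(1-2k)$.

To state the period relation, let
$$
	r_{f}(z)=\int_{0}^{i\infty}f(\tau)(\tau-z)^{w}d\tau,\qquad f\in S_{2k}.
$$
Let $r_{f}^{-}$ be the odd part of $r_{f}$, and let $r_{f}^{+}$ be the even part with the terms of degree $0$ and $w$ removed. By the Eichler--Shimura theorem, the maps $f\mapsto r_{f}^{\pm}$ are isomorphisms onto subspaces of $\C[z]$ defined over $\Q$. Let $\Omega^{\pm}$ be the absolute values of their determinants, with respect to $S_{2k}(\Z)$ and the lattices of integer polynomials in these subspaces. Let $\D_{2k}$ and $\D_{k+1/2}$ be the Gram determinants of the Petersson product on $S_{2k}(\Z)$ and $S^{+}_{k+1/2}(\Z)$. We write $a\sim b$ if $|a/b|$ is a product of rational powers of $\pi$ and of primes $\le2k+1$.

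\begin{theorem}
	\label{period}
	For every $k\ge2$ we have $\D_{k+1/2}\sim\Omega^{+}$.
\end{theorem}

\begin{example}
	The polynomial $r^{+}_{\Delta}$ is a multiple of $z^{2}(z^{2}-1)^{3}$. So for $k=6$ the theorem says that $\langle\delta,\delta\rangle\sim L(\Delta,3)$.
\end{example}

Now let $f\in S_{2k}$ be any normalized eigenform. Scale the corresponding $g$ to be primitive in $M^{+}_{k+1/2}(\overline{\Z}_{p})$. The Hecke-equivariant projection of this lattice to the line of $g$ is generated by $g/\xi_{g}$, where $\xi_{g}$ is called the congruence number of $g$. Define $\xi_{f}$ in the same way, using $M_{2k}(\overline{\Z}_{p})$. Among the periods $\int_{0}^{i\infty}f(\tau)\tau^{j}d\tau$ with $0<j<w$ and $j$ odd, let $\omega_{f}$ be one of least valuation. Put
$$
	L^{alg}(f,D)=\frac{(k-1)!\,|D|^{k-1/2}L(f\otimes\chi_{D},k)}{(2\pi)^{k}\,\omega_{f}}.
$$

\begin{theorem}
	\label{twists}
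	Let $p>2k+1$ and assume (G). Then $\xi_{g}$ divides $\xi_{f}$, and there is a $p$-adic unit $u$ such that for all $D$,
	$$
		L^{alg}(f,D)=u\,\frac{\xi_{f}}{\xi_{g}}\,c_{D}(g)^{2}.
	$$
	If $\xi_{f}$ is a unit, or if $f$ is congruent to $G$, then $L^{alg}(f,D)$ is a $p$-adic unit for some $D$.
\end{theorem}

\begin{remark}
	We have not been able to remove (G) from Theorems \ref{main} and \ref{twists}. No pair $(p,2k)$ is known for which it fails.
\end{remark}

\section{Period polynomials}

Let $R=\Z[1/(2k+1)!]$ and $n=\dim S_{2k}$. We write $V(A)$ for the polynomials of degree $\le w$ over a ring $A$, with the action $P|\gamma=(cz+d)^{w}P(\gamma z)$. As usual $Sz=-1/z$, $Tz=z+1$ and $U=TS$. There is a perfect invariant symmetric form on $V(R)$ given by $\langle(\tau-z)^{w},P(z)\rangle=P(\tau)$. Thus $\langle r_{f},P\rangle=\int_{0}^{i\infty}fP\,d\tau$. Let
$$
	W=\{P\in V:P|(1+S)=P|(1+U+U^{2})=0\}.
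$$
Let $W^{+}$ and $W^{-}$ be its even and odd parts, and let $W_{0}^{+}$ consist of the elements of $W^{+}$ of degree less than $w$. This is a complement to $1-z^{w}$ in $W^{+}$. The images of $f\mapsto r_{f}^{\pm}$ are $W_{0}^{+}(\C)$ and $W^{-}(\C)$. The following lemma is familiar over $\C$ (see \cite{KZ84}, \cite{LZ}).

\begin{lemma}
	\label{poly}
	Let $F$ be a field of characteristic $0$ or greater than $2k+1$.
	\begin{itemize}
		\item[(a)] $W^{\pm}(F)=W^{\pm}(R)\otimes F$.
		\item[(b)] $W^{+}(F)$ is the set of $\psi\in V(F)$ such that
		$\psi(z+1)=\psi(z)+z^{w}\psi(1+1/z)$.
		\item[(c)] The pairing $\{P,\psi\}=\langle P,\psi|(T-T^{-1})\rangle$ on $W^{-}(F)\times W_{0}^{+}(F)$ is perfect.
	\end{itemize}
\end{lemma}

\pf
Only the constants are fixed by $T$, so $V^{\Gamma}=0$. Hence $W$ is the orthogonal complement of the direct sum $V^{S}\oplus V^{U}$, whose dimension does not depend on $F$. This gives (a).

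In $\Z[\Gamma]$ we have
$$
	(1-T-TST)(1-ST)=(1+S)(1-T),\quad (1-T-TST)S=S-U-U^{2}.
$$
Since $V^{\Gamma}=0$, it follows that $W$ is the kernel of $1-T-TST$. The equation in (b) implies $z^{w}\psi(1/z)=-\psi(z)$. Given this symmetry, the equation is equivalent to $\psi|(1-T-TST)=0$. An element of $W$ has this symmetry exactly when it is even, which proves (b).

For $\psi\in W^{+}$ put $A=\frac13\psi|(1-U^{2})$ and $A'=\frac12\psi$. Then
\begin{equation}
	\label{AA}
	\psi=A|(1-U)=A'|(1-S),\qquad
	A-A'\equiv-\tfrac16\psi|(T-T^{-1})\bmod V^{S}.
\end{equation}
Suppose $\psi$ pairs to zero with $W^{-}$. The polynomial $\psi|(T-T^{-1})$ is odd, so it is orthogonal to all of $W$, and $A-A'\in V^{S}+V^{U}$. We may therefore alter $A$ and $A'$, keeping the first two equations of (\ref{AA}), so that $A=A'$. Then $A$ is fixed by $US=T$, so is constant, and $\psi$ is a multiple of $1-z^{w}$. Both spaces in (c) have dimension $n$, so the pairing is perfect.
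\eop

Haberland's formula (see \cite{KZ84}, \cite{PP}) says that $\{r_{f}^{-},\overline{r_{f'}^{+}}\}$ is a constant $\sim1$ times $\langle f,f'\rangle$. Together with (c) it gives
\begin{equation}
	\label{haberland}
	\Omega^{+}\Omega^{-}\sim\D_{2k}.
\end{equation}

\section{Selberg zeta functions}

Let $\mathfrak{H}$ be the upper half-plane. An \emph{automorphy factor} of real weight $\kappa$ and rank $r$ is a cocycle $\nu:\Gamma\times\mathfrak{H}\to\mathrm{GL}_{r}(\C)$, holomorphic in $z$, such that $|cz+d|^{-\kappa}\nu(\gamma,z)$ is unitary. Let $\gamma$ be hyperbolic, and the $m(\gamma)$-th power of a primitive element. After conjugating $\gamma$ to $z\mapsto Nz$ with $N=N(\gamma)>1$, the transformation law $F(\gamma z)=\nu(\gamma,z)F(z)$ becomes $F(Nz)=N^{-\kappa/2}uF(z)$ with $u$ unitary. Put $\chi_{\nu}(\gamma)=\tr u^{-1}$, and define
$$
	\log Z_{\nu}(s)=-\sum_{\gamma}\frac{\chi_{\nu}(\gamma)}{m(\gamma)}\,\frac{N(\gamma)^{-s}}{1-N(\gamma)^{-1}},\qquad\Re s>1,
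$$
where the sum is over hyperbolic conjugacy classes. This function is unchanged if $\nu$ is multiplied by $(cz+d)^{2}$. It is also unchanged if $\nu$ is replaced by ${}^{t}\nu^{-1}$, as one sees by inverting $\gamma$.

We write $Z$ for the zeta function of $\nu_{2k}=(cz+d)^{2k}$. Let $\nu_{\theta}$ be the automorphy factor of the vector $(\theta_{0},\theta_{1})$, where $\theta_{j}=\sum_{m\equiv j\,(2)}q^{m^{2}/4}$. Thus
$$
	\nu_{\theta}(T,z)=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
	\nu_{\theta}(S,z)=\sqrt{\frac{z}{2i}}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
$$
Put $\nu_{k+1/2}=(cz+d)^{k}\nu_{\theta}$ for even $k$, and $\nu_{k+1/2}=(cz+d)^{k+1}\,{}^{t}\nu_{\theta}^{-1}$ for odd $k$. All of these have the same zeta function $Z_{\theta}$. Separating the even and odd powers of $q^{1/4}$ in $g(z/4)$ identifies the plus space with the forms for $\nu_{k+1/2}$ (see \S5 of \cite{EZ}). This changes the Petersson product by a factor $\sim1$.

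Let $\B$ be the Hardy space of the disc $|z-1|<3/2$. Mayer's transfer operator on $\B$ is
$$
	\mathcal{L}_{s}h(z)=\sum_{m\ge1}(z+m)^{-2s}h\Big(\frac1{z+m}\Big).
$$
It extends to a meromorphic family of trace class operators by means of the formula $\mathcal{L}_{s}z^{j}=\zeta(2s+j,z+1)$. The poles are simple, and the residues take values in the constant functions. Put $Z_{\pm}(s)=\det(1\mp\mathcal{L}_{s})$.

We need the following facts. The factorization is due to Mayer \cite{mayer}. Efrat \cite{efrat} identified the factors with the zeta functions of Venkov's trace formulas \cite{venkov} for the even and odd spectra, from which the rest follows.

\begin{theorem}
	\label{efrat}
	We have $Z=Z_{+}Z_{-}$. The functions $Z_{\pm}$ have finite order, and $\log Z_{\pm}$ are absolutely convergent general Dirichlet series for $\Re s>1$. Off the real axis $Z_{+}$ has no poles, and its zeros, counted with multiplicity, are the spectral parameters of the even Maass cusp forms and the zeros of $\zeta(2s)$. If $X(s)=Z_{-}(1-s)/Z_{-}(s)$ and $v=s-\frac12$, then
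	\begin{align*}
		\frac{X'}{X}(s)={}&-\frac{\pi v}{6}\tan\pi v
		+\frac{\pi}{\cos\pi v}\Big(\frac14+\frac{2}{3\sqrt3}\cos\frac{\pi v}{3}\Big)\\
		&-\frac12\frac{\Gamma'}{\Gamma}(s)-\frac12\frac{\Gamma'}{\Gamma}(1-s)-\frac32\log2.
	\end{align*}
\end{theorem}

A star will denote the leading Laurent coefficient of a function at a point.

\begin{lemma}
	\label{Xstep}
	For $k\ge14$ we have $X^{*}(k)\sim X^{*}(k-12)$.
\end{lemma}

\pf
Comparing logarithmic derivatives gives
$$
	\frac{X(s+12)}{X(s)}=\frac{C\,(2\sin\pi s)^{2}}{s(s+1)\cdots(s+11)}
$$
for a constant $C$. As $y=\Im s\to\infty$ in a vertical strip, the real part of $X'/X$ is $\frac{\pi y}{6}-\log y-\frac32\log2+o(1)$. Hence $|C|=2^{-18}$.
\eop

The next comparison was proposed by Arakawa \cite{arakawa}, who related it to the bijectivity of the Shimura correspondence for Maass forms.

\begin{proposition}
	\label{zetas}
	$Z_{\theta}(\frac s2+\frac14)=Z_{+}(s)$.
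\end{proposition}

\pf
By Selberg's theory for unitary multiplier systems \cite{fischer}, $Z_{\theta}$ is meromorphic of finite order. Its divisor off the real axis consists of the spectral parameters of the cusp forms for $\nu_{\theta}$, together with the poles of the scattering function to the left of the critical line.

These cusp forms make up the plus space of Maass forms of weight $\frac12$. By Baruch and Mao \cite{BM}, the parameter $\frac s2+\frac14$ has the same multiplicity there as $s$ has among even cusp forms of level 1. The scattering function at $\frac s2+\frac14$ is $\zeta(2s-1)/\zeta(2s)$ times Gamma factors and an exponential (see \cite{DIT}). By Theorem \ref{efrat}, the quotient $F$ of the two sides has only real zeros and poles $s_{j}\le\frac32$.

By Hadamard's theorem, a high derivative of $\log F$ is a constant times a convergent sum $\sum\pm(s-s_{j})^{-m}$. It therefore tends to zero along the line $\Re s=2$. On that line it is also an absolutely convergent Dirichlet series, hence almost periodic, so it vanishes. Thus $\log F$ is a polynomial. It tends to zero as $s\to+\infty$, so $F=1$.
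\eop

\section{Gram determinants and forms of real weight}
\label{gramsection}

In this section we pass from weight $\kappa$ to weight $\kappa+12$ continuously, by multiplying by $\eta^{2t}$ for $0\le t\le12$.

Let $\kappa>2$ be an even integer or half an odd integer. Let $\nu=\nu_{\kappa}$ have rank $r$, and let $\exp(2\pi i\alpha_{j})$ be the eigenvalues of $\nu(T,z)$, with $0<\alpha_{j}\le1$. Put $z_{2}=i$, $z_{3}=\exp(\pi i/3)$ and
$$
	\varphi(z)=\log\big(y|\eta(z)|^{4}\big),\qquad
	\epsilon_{e}=\frac1e\sum_{\gamma z_{e}=z_{e},\ \gamma\ne1}\frac{\tr\nu(\gamma,z_{e})^{-1}}{1-\gamma'(z_{e})}\quad(e=2,3).
$$
In this section $\equiv$ means equality modulo rational combinations of the logarithms of $\pi$, $2$, $3$ and the positive numbers $\le\kappa+11$ in $\kappa+\Z$.

\begin{lemma}
	\label{gram}
	Let $E(\kappa)=\log|\D_{\kappa}/Z_{\nu}(\kappa/2)|$. There is an absolute constant $C$ such that
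	\begin{align*}
		E(\kappa+12)-E(\kappa)\equiv{}& rC\big((\kappa+11)^{2}-(\kappa-1)^{2}\big)\\
		&+12\Big(\sum_{j}\log\Gamma(\alpha_{j})+\epsilon_{2}\varphi(z_{2})+\epsilon_{3}\varphi(z_{3})\Big).
	\end{align*}
\end{lemma}

\pf
Put $v=\kappa+t$ and $\nu^{t}(\gamma,z)=\nu(\gamma,z)\eta^{2t}(\gamma z)/\eta^{2t}(z)$. Let $\alpha_{j}(t)\in(0,1]$ be congruent to $\alpha_{j}+t/12$ modulo 1. Let $\mathcal{S}(t)$ be the space of weakly holomorphic forms $F$ for $\nu$ such that $\eta^{2t}F$ is a cusp form. Let $\D(t)$ be the Gram determinant of its lattice of integral forms, for the norm
$$
	\|F\|_{t}^{2}=\int_{\mathcal{F}}|F|^{2}y^{\kappa}e^{t\varphi}d\mu.
$$
Here $\mathcal{F}$ is the usual fundamental domain and $d\mu=dx\,dy/y^{2}$. Up to the normalization of the Petersson product, $\D(0)=\D_{\kappa}$ and $\D(12)=\D_{\kappa+12}$.

\emph{The jumps.}
The space $\mathcal{S}(t)$ changes only just after a point $t_{0}$ at which some $\alpha_{j}(t_{0})=1$. There is then only one such $j$, and one more Fourier exponent becomes allowed. The lattice gains one basis vector $F_{0}$, whose coefficient at this exponent is 1. In integral weight we may take $F_{0}=E_{4}^{a}E_{6}^{b}$. In half-integral weight we use the basis of Duke and Jenkins \cite{DJ} for the weakly holomorphic plus space. It has integer coefficients and leading coefficients 1, and contains one form for each admissible leading exponent up to the largest one which occurs.

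As $t$ decreases to $t_{0}$, all entries of the Gram matrix stay bounded except
$$
	\|F_{0}\|_{t}^{2}=(1+o(1))\,\Gamma(v-1)\,(4\pi\alpha_{j}(t))^{1-v}.
$$
It follows that $\D(t)/P(t)$ is continuous on $[0,12]$, where
$$
	P(t)=\prod_{j}\Gamma(\alpha_{j}(t))^{v-1}\left(\frac{\Gamma(v-1)}{(4\pi)^{v-1}}\right)^{1/2-\alpha_{j}(t)}.
$$
Note that $\log P(12)-\log P(0)\equiv12\sum\log\Gamma(\alpha_{j})$.

Between the jumps, the derivative of $\log\D(t)$ is the integral of $\varphi$ against the Bergman kernel on the diagonal. That is,
$$
	\frac{d}{dt}\log\D=\int_{\mathcal{F}}\varphi\sum_{\gamma\in\Gamma}b_{\gamma}\,d\mu,\qquad
	b_{\gamma}(z)=\frac{v-1}{4\pi}\tr\nu^{t}(\gamma,z)^{-1}\Big(\frac{2iy}{\gamma z-\bar z}\Big)^{v}.
$$
On $\mathcal{F}$ we have $\varphi=O(y)$, and the sum of $|b_{\gamma}|$ over the $\gamma$ not fixing $\infty$ is $O(y^{2-v})$. As $v\ge\kappa>2$, these terms are absolutely integrable in $z$ and $t$, and may be unfolded.

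\emph{Hyperbolic classes.}
Conjugate $\gamma$ to $z\mapsto Nz$, and write the transform of $\eta^{4}$ as $e^{h(z)}/z$. Then $\varphi=\log\sin\arg z+\Re h$. The primitive element adds a constant $i\vartheta/m$ to $h$, where $m=m(\gamma)$ and $\vartheta$ is real. Hence $\chi_{\nu^{t}}(\gamma)=\chi_{\nu}(\gamma)e^{-it\vartheta/2}$. In terms of $u=\cot\arg z$, the mean of $\varphi$ over a period of $\log|z|$ is
$$
	\bar\varphi(u)=\mathrm{const}-\frac12\log(1+u^{2})-\frac{\vartheta}{\log N}\operatorname{arccot}u.
$$
The class of $\gamma$ contributes
$$
	\chi_{\nu^{t}}(\gamma)\frac{(v-1)\log N}{4\pi m}\int_{\mathbb{R}}
	\Big(\cosh\frac{\log N}{2}-iu\sinh\frac{\log N}{2}\Big)^{-v}\bar\varphi(u)\,du.
$$
Integrating by parts and taking the residue at $u=i$, we get
$$
	\frac{\log N+i\vartheta}{2}\cdot\frac{\chi_{\nu^{t}}(\gamma)}{m}\cdot\frac{N^{-v/2}}{1-N^{-1}}.
$$
This is the $t$-derivative of the corresponding term of $\log Z_{\nu^{t}}(v/2)$. Since $Z_{\nu^{12}}=Z_{\nu}$, these classes account for the zeta values in $E(\kappa+12)-E(\kappa)$.

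\emph{Elliptic classes.}
Let $\gamma$ fix $z_{e}$ and put $\omega=\gamma'(z_{e})$. Note that $\nu^{t}(\gamma,z_{e})$ does not depend on $t$. In the disc model centred at $z_{e}$, the mean of $\varphi$ on the circle of radius $\sqrt u$ is $\varphi(z_{e})+\log(1-u)$. The class contributes $\frac1e\tr\nu(\gamma,z_{e})^{-1}$ times
\begin{multline*}
	(v-1)\int_{0}^{1}\frac{(1-u)^{v-2}}{(1-\omega u)^{v}}\big(\varphi(z_{e})+\log(1-u)\big)du\\
	=\frac1{1-\omega}\Big(\varphi(z_{e})-\sum_{m\ge0}\frac{\omega^{m}}{v-1+m}\Big).
\end{multline*}
To see this, take $(1-u)/(1-\omega u)$ as the variable and integrate by parts. As $\omega^{12}=1$, the integral of the last bracket over $0\le t\le12$ is
$$
	12\varphi(z_{e})+\sum_{m=0}^{11}\omega^{m}\log(\kappa-1+m).
$$
The map $\gamma\mapsto\nu(\gamma,z_{e})$ is a representation of the stabilizer of $z_{e}$, so after summing over $\gamma$ the logarithms have rational coefficients. The total is therefore $\equiv12\epsilon_{e}\varphi(z_{e})$.

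\emph{The identity and the parabolic classes.}
By the Lipschitz formula,
$$
	\beta(y):=\sum_{m\in\Z}b_{T^{m}}
	=\sum_{j}\ \sum_{a\in\alpha_{j}(t)+\Z,\ a>0}\frac{(4\pi a)^{v-1}}{\Gamma(v-1)}\,y^{v}e^{-4\pi ay}.
$$
The parabolic elements not fixing $\infty$ unfold to the complement of $\mathcal{F}$ in the strip $|x|\le\frac12$. The mean of $\varphi$ over $x$ is $\log y-\pi y/3$. Hence, apart from an absolute constant times $b_{1}=r(v-1)/4\pi$, the remaining terms give
$$
	\int_{0}^{\infty}\big(\beta(y)-b_{1}\mathbf{1}_{y<1}\big)\Big(\log y-\frac{\pi y}{3}\Big)\frac{dy}{y^{2}}
	=\mathcal{M}'(0)-\frac\pi3\mathcal{M}(1).
$$
Here $\mathcal{M}(s)$ is the integral of $(\beta-b_{1}\mathbf{1}_{y<1})y^{s-2}$, which equals
$$
	\sum_{j}\left(\frac{\Gamma(v-1+s)}{\Gamma(v-1)}\frac{\zeta(s,\alpha_{j}(t))}{(4\pi)^{s}}-\frac{v-1}{4\pi(s-1)}\right).
$$
Recall that $\zeta(0,\alpha)=\frac12-\alpha$, that $\zeta'(0,\alpha)=\log(\Gamma(\alpha)/\sqrt{2\pi})$, and that the constant term of $\zeta(s,\alpha)$ at $s=1$ is $-\Gamma'(\alpha)/\Gamma(\alpha)$. The contribution is therefore
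$$
	\frac{d}{dt}\log P+r\Big(C_{1}(v-1)-\frac{\log2\pi}{2}+\frac{\log\Gamma(v-1)}{12}-\frac{v-1}{12}\frac{\Gamma'}{\Gamma}(v)\Big)
$$
with $C_{1}$ absolute. Integrate the last term by parts, and use Raabe's formula $\int_{a}^{a+1}\log\Gamma=a\log a-a+\frac12\log2\pi$. The integral of the bracket is then $\equiv(\frac{C_{1}}{2}-\frac1{12})((\kappa+11)^{2}-(\kappa-1)^{2})$. Adding the three contributions proves the lemma.
\eop

\begin{proposition}
	\label{Phistep}
	Let $\Phi(k)=\dfrac{\D_{k+1/2}^{2}\,Z_{-}(k)}{\D_{2k}\,Z_{+}(k)}$. For $k\ge14$ we have $\Phi(k)\sim\Phi(k-12)$.
\end{proposition}

\pf
By Proposition \ref{zetas}, $\log|\Phi(k)|=2E(k+\frac12)-E(2k)$. Apply Lemma \ref{gram} with $\kappa=k-\frac{23}{2}$, $2k-24$ and $2k-12$. The terms involving $C$ cancel, since $4(k-\frac12)^{2}=(2k-1)^{2}$.

In integral weight we have $\alpha_{1}=1$ and $\epsilon_{2}=(-1)^{k}/4$. In half-integral weight we have $\alpha_{1}=1$, $\alpha_{2}=\frac12-(-1)^{k}/4$ and $\epsilon_{2}=0$. The calculation above, with $\varphi$ replaced by 1, shows that the space of cusp forms has dimension
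$$
	r\,\frac{\kappa-1}{12}+\sum_{j}\Big(\frac12-\alpha_{j}\Big)+\epsilon_{2}+\epsilon_{3}.
$$
Since $\dim S_{2k}=\dim S^{+}_{k+1/2}$, the two values of $\epsilon_{3}$ agree, and the terms involving $\varphi(z_{3})$ cancel. What remains is $24\log\Gamma(\alpha_{2})-6(-1)^{k}\varphi(i)$. This is $\equiv0$, because $\eta(i)=\Gamma(\frac14)/(2\pi^{3/4})$ and $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$.
\eop

\section{The transfer operator at $s=1-k$}
\label{transfersection}

It is known that period polynomials account for the zeros of $Z$ at negative integers \cite{LZ}. We shall need the leading coefficient as well.

\begin{proposition}
	\label{leading}
	$Z_{-}^{*}(1-k)\sim Z_{+}(k)\,\Omega^{-}/\Omega^{+}$.
\end{proposition}

\pf
Put $2s=x-w$ and $K_{x}=1+\mathcal{L}_{s}$. We require the leading coefficient of $\det K_{x}$ at $x=0$.

\emph{Removing the pole.}
By telescoping and analytic continuation, $K_{x}$ takes $1-(z+1)^{w-x}$ to $1$, and
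\begin{equation}
	\label{difference}
	K_{x}h(z)-K_{x}h(z+1)=h(z)-h(z+1)+(z+1)^{w-x}h\Big(\frac1{z+1}\Big).
\end{equation}
In particular $K_{x}h(0)-K_{x}h(1)=h(0)$. Let $\B_{1}\subset\B$ be the subspace of functions whose Taylor coefficients of $1$ and $z^{w}$ at the origin vanish. Define $J_{x}$ by
$$
	J_{x}1=z,\qquad J_{x}z^{w}=1,\qquad J_{x}h=K_{x}h-K_{x}h(0)\quad(h\in\B_{1}).
$$
This family is holomorphic at $x=0$. Let $E_{x}$ be the identity on $\C\oplus\B_{1}$, and let it take $z^{w}$ to $1-(z+1)^{w-x}$. Its determinant is $-1+O(x)$. Both $K_{x}E_{x}$ and $J_{x}$ carry the flag $\C z^{w}\subset\{h(0)=0\}\subset\B$ into the flag $\C\subset\{h(0)=h(1)\}\subset\B$. They induce the same maps on the graded pieces, apart from a sign on the last one. Hence $\det K_{x}=\pm(1+O(x))\det J_{x}$.

\emph{The operator $J_{0}$.}
For $0<j<w$, the function $\zeta(j-w,z+1)$ is a polynomial in $V(R)$. So $J_{0}$ preserves $V(R)$. By Bol's identity, taking the $(w+1)$-th derivative transforms the operator induced by $J_{0}$ on $\B/V$ into $1-\mathcal{L}_{k}$. The generalized eigenfunctions of $\mathcal{L}_{k}$ with non-zero eigenvalue extend to a larger disc, so the change of function space does not affect the determinant. Thus $J_{0}$ has determinant $Z_{+}(k)\ne0$ on $\B/V$.

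By (\ref{difference}) and Lemma \ref{poly}(b), the kernel of $J_{0}$ on $V(F)$ consists of the $\psi(z+1)$ with $\psi\in W_{0}^{+}(F)$. It has dimension $n$ for every field $F$ as in that lemma. Hence the cokernel of $J_{0}$ on $V(R)$ is free of rank $n$.

\emph{Functionals on the cokernel.}
Let $f\in S_{2k}$. Let $\ell^{\pm}(h)$ be the integral of $f(\pm\tau)h(\tau)d\tau$ from 0 to 1, along the upper and lower semicircles respectively. Put $\ell=\ell^{+}-\ell^{-}$. Moving the contour to two vertical lines, and then substituting $1/\tau$ for $\tau$, we get
\begin{equation}
	\label{swap}
	\ell^{+}(\mathcal{L}_{s}h)=\int_{1}^{i\infty}f(\tau)\tau^{w-x}h(1/\tau)d\tau=\ell^{-}(z^{x}h).
\end{equation}
Likewise $\ell^{-}(\mathcal{L}_{s}h)=\ell^{+}(z^{x}h)$. Hence $\ell(K_{x}h)=\ell((1-z^{x})h)$. Now put $\ell_{f}(h)=\ell(h)-(h(1)-h(0))\ell(z)$. This kills $1$ and $z$, and for $h\in\B_{1}$ we have
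\begin{equation}
	\label{firstorder}
	\ell_{f}(J_{x}h)=-x\,\ell(h\log z)+O(x^{2}).
\end{equation}
In particular $\ell_{f}$ kills the image of $J_{0}$.

For $h\in V$, the same change of contour gives $\ell_{f}(h)=2\langle r_{f}^{+},h|(1-T)\rangle$. Let $\psi_{1},\ldots,\psi_{n}$ be a basis of $W_{0}^{+}(R)$. The functionals $\langle\psi_{i},h|(1-T)\rangle$ kill $J_{0}V$, and are independent modulo every prime of $R$. They therefore form a basis of the dual of the cokernel. So if $u_{j}\in V(R)$ lift a basis of the cokernel, and $f_{i}$ is a basis of $S_{2k}(\Z)$, then
\begin{equation}
	\label{denominator}
	\det(\ell_{f_{i}}(u_{j}))\sim\Omega^{+}.
\end{equation}

\emph{The first order term.}
Let $h(z)=\psi(z+1)$ with $\psi\in W_{0}^{+}$. We claim that
\begin{equation}
	\label{claim}
	\ell(h\log z)=\frac{\pi i}{6}\{r_{f}^{-},\psi\}.
\end{equation}
Differentiating the second equality of (\ref{swap}) and using Lemma \ref{poly}(b), we find
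$$
	\ell(h\log z)=\int_{0}^{i\infty}f(\tau)\psi(\tau+1)\log\tau\,d\tau-\int_{1}^{i\infty}f(\tau)\psi(\tau)\log\tau\,d\tau.
$$
The right hand side is unchanged if $\log\tau$ is replaced by $\Lambda(\tau)=\log\tau-\pi i/3$. This function satisfies $\Lambda+\Lambda\circ U+\Lambda\circ U^{2}=0$. For $a,b,c\in\Z/3$ put
$$
	I(a,b,c)=\int_{U^{a}0}^{U^{a}\infty}f\cdot(\psi|U^{-b})\cdot(\Lambda\circ U^{-c})\,d\tau.
$$
This is invariant under adding 1 to all three variables, and its sum over any one variable is zero. By Fourier expansion on $(\Z/3)^{3}$, it depends only on $a+b+c$. The equation $I(1,0,0)=I(0,1,0)$ says that $\int_{1}^{i\infty}f\psi\Lambda=\int_{0}^{i\infty}f\psi(\tau-1)\Lambda$. Hence
$$
	\ell(h\log z)=\int_{0}^{i\infty}f\cdot\psi|(T-T^{-1})\cdot\Big(\log|\tau|+\frac{\pi i}{6}\Big)d\tau.
$$
The period relations show that $S$ changes the sign of $\psi|(T-T^{-1})$. So the substitution $\tau\mapsto-1/\tau$ changes the sign of the term involving $\log|\tau|$, which must vanish. This proves (\ref{claim}).

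\emph{Conclusion.}
Put $h_{j}=\psi_{j}(z+1)$. Let $J^{\sharp}$ take $h_{j}$ to $u_{j}$, and agree with $J_{0}$ on $z^{w+1}\B$ and on a complement to the $h_{j}$ in $V(R)$. It is an automorphism of $V(R)$, so $\det J^{\sharp}\sim Z_{+}(k)$. Taking a factor $x$ out of each $J_{x}h_{j}$, and using (\ref{firstorder}), we obtain
$$
	\det J_{x}=(-x)^{n}\det J^{\sharp}\cdot\frac{\det\big(\frac{\pi i}{6}\{r_{f_{i}}^{-},\psi_{j}\}\big)}{\det(\ell_{f_{i}}(u_{j}))}+O(x^{n+1}).
$$
The numerator is $\sim\Omega^{-}$ by Lemma \ref{poly}(c). The result now follows from (\ref{denominator}).
\eop

\section{The Shintani pairing}

The group $\Gamma$ is the free product of the stabilizers of $z_{2}$ and $z_{3}$. So when 6 is invertible, tensoring with the arc from $z_{2}$ to $z_{3}$ identifies $W$ with $H_{1}(\Gamma,V)$. In particular $\T$ acts on $W^{+}(\Z_{p})$. The action is adjoint to that on $M_{2k}$ under the pairing
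$$
	[f,\psi]=\int_{z_{2}}^{z_{3}}f(\tau)\psi(\tau)d\tau.
$$
If $h_{0}=1-z^{w}$ then $[f,h_{0}]$ is the constant term of $f$. For a cusp form, (\ref{AA}) gives $[f,\psi]=-\frac16\{r_{f}^{-},\psi\}$. Thus $W^{+}(\C)$ is dual to $M_{2k}$. We need the following known results.

\begin{theorem}
	\label{free}
	\begin{itemize}
		\item[(a)]
		If $p>2k+1$ and $\m\ne\e$ is a maximal ideal of $\T$, then $\T_{\m}$ is Gorenstein and $W^{+}(\Z_{p})_{\m}\cong\T_{\m}$.
		\item[(b)]
		If $(p,2k)$ is irregular, then $W^{+}(\Z_{p})_{\e}\cong\T_{\e}$.
		\item[(c)]
		If $(p,2k)$ is irregular, then $[G,W^{+}(\Z_{p})]\subset\Z_{p}$.
	\end{itemize}
\end{theorem}

Part (a) is Theorem 2.1 of Faltings and Jordan \cite{FJ}; in level 1 with $p>2k+1$, only $\e$ has a reducible Galois representation. Part (b) is the specialization to weight $2k$ of a theorem of Ohta \cite{ohta} (see also \S3 of \cite{WWE}). That theorem identifies the eigenspace of complex conjugation on $H^{1}_{\e}$ containing the Eisenstein class with the dual of the Hecke algebra. Part (c) follows from Harder's theorem on the denominator of the Eisenstein class (see \cite{BS}).

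Recall also that if $p-1$ does not divide $2k$, then no form of weight $2k$ is congruent to a non-zero constant. In this case $\T$ is dual to $M_{2k}(\Z_{p})$, the series $G$ and $H$ are $p$-integral, and $\T_{\e}=\Z_{p}$ unless $(p,2k)$ is irregular.

For an integral quadratic form $Q=az^{2}+bz+c$ of positive discriminant, let $C_{Q}$ be the geodesic joining its roots, taken modulo the stabilizer of $Q$. Define
$$
	C_{D,D'}(f)=\sum_{Q}\chi_{D}(Q)\int_{C_{Q}}f(z)Q(z)^{k-1}dz,
$$
where $Q$ runs over the classes of discriminant $DD'$, and $\chi_{D}$ is the genus character. If $D\ne D'$ the geodesics are closed, and we may retract them onto the tree formed by the translates of the arc from $z_{2}$ to $z_{3}$. The geodesic of $Q$ passes along this arc exactly when $ac<0$, in a direction given by the sign of $a$. Therefore
\begin{equation}
	\label{cyclepoly}
	C_{D,D'}(f)=\pm2[f,P_{D,D'}],\qquad
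	P_{D,D'}=\sum_{b^{2}-4ac=DD',\ a>0>c}\chi_{D}(Q)Q^{k-1}\in W^{+}(\Z).
\end{equation}
If $D=D'$, the geodesics join cusps and we take $f$ to be a cusp form. Then $C_{D,D}(f)$ is an integral combination of the odd periods of $f$. By Lemma \ref{poly}(c), it is represented by an element of $W_{0}^{+}(R)$.

From now on $f_{0}=G,f_{1},\ldots,f_{n}$ are the normalized eigenforms in $M_{2k}$, and $g_{0}=H,g_{1},\ldots,g_{n}$ are corresponding eigenforms with real coefficients. Unless $i=0$ and $D=D'$, we have
\begin{equation}
	\label{kohnen}
	C_{D,D'}(f_{i})=a_{i}\,c_{D}(g_{i})c_{D'}(g_{i}),\qquad
	a_{0}=\pm\frac12,\quad a_{i}=\pm2^{-k}\frac{\langle f_{i},f_{i}\rangle}{\langle g_{i},g_{i}\rangle},
\end{equation}
with signs depending only on $k$. For $i>0$ this is Theorem 3 of \cite{kohnen85}. For $i=0$ it is the formula of Hecke and Siegel (see \cite{KZ84}). The latter follows by unfolding from the identity
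$$
	\sum_{a>0}a^{-s}\sum_{b\bmod2a}\chi_{D}(Q)=\frac{L(s,\chi_{D})L(s,\chi_{D'})}{\zeta(2s)},
$$
in which $D$ and $D'$ need not be coprime (Proposition 5 of \cite{kohnen85}; see also \cite{DIT}).

For linear forms $x,y$ on $M^{+}_{k+1/2}$, define $B(x,y)\in W^{+}(\C)$ by
$$
	[f_{i},B(x,y)]=a_{i}\,x(g_{i})y(g_{i}),\qquad0\le i\le n.
$$
This pairing is symmetric and Hecke-bilinear, and we have
\begin{equation}
	\label{Bvalues}
	B(c_{D},c_{D'})=\pm2P_{D,D'}\quad(D\ne D'),\qquad B(c_{0},y)=\pm y(H)h_{0}.
\end{equation}
The element $B(c_{D},c_{D})$ is rational, and lies in $W^{+}(R)$ modulo $\Q h_{0}$. Let $\N$ be the dual of $M^{+}_{k+1/2}(\Z_{p})$. By (\ref{squares}), it is generated over $\T$ by $c_{0}$ and the $c_{D}$.

\begin{lemma}
	\label{generate}
	Suppose $p>2k+1$ or $(p,2k)$ is irregular. For any finite set $\Sigma$, the module $\N_{\e}$ is generated by $c_{0}$ and the $c_{D}$ with $D\notin\Sigma$.
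\end{lemma}

\pf
In both cases $p-1$ divides neither $2k$ nor $2k-2$; in the second case this follows from the congruences of von Staudt and Kummer. Suppose the lemma is false. By Nakayama's lemma and (\ref{squares}), there is a non-zero $g\in M^{+}_{k+1/2}(\mathbb{F}_{p})$ which is killed by $\e$ and supported on the exponents $|D|m^{2}>0$ with $D\in\Sigma$. As there is an integral form with constant term 1, $g$ is the reduction of a cusp form.

Choose a prime $\ell$ of order $(p-1)/2$ modulo $p$, which is congruent to 1 modulo 8 and modulo every other prime dividing an element of $\Sigma$. Then every exponent of $g$ is a square modulo $\ell$, and $p\nmid\ell(\ell-1)$. Under these conditions, Theorem 3.1 of Bruinier and Ono \cite{BO} shows that $T_{\ell}\,g=(\ell^{k}+\ell^{k-1})g$. But the eigenvalue of $g$ is $1+\ell^{2k-1}$. Hence $p$ divides $(1-\ell^{k})(1-\ell^{k-1})$, which is impossible.
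\eop

\begin{lemma}
	\label{integral}
	If $(p,2k)$ is irregular then $B(\N_{\e},\N_{\e})\subset W^{+}(\Z_{p})$. If $p>2k+1$ then $B(\N,\N)\subset W^{+}(\Z_{p})$.
\end{lemma}

\pf
By (\ref{Bvalues}), only $B(c_{D},c_{D})$ is in question. At $\e$, apply Lemma \ref{generate} with $\Sigma=\{D\}$ to the second variable. At any other maximal ideal $h_{0}$ has component zero, and we know that $B(c_{D},c_{D})$ lies in $W^{+}(R)$ modulo $\Q h_{0}$.
\eop

\begin{lemma}
	\label{disc}
	The number $I_{k}=\D_{2k}/(\D_{k+1/2}\,\Omega^{-})$ is rational. Let $x_{j}$, $t_{j}$ and $h_{j}$ be $R$-bases of the dual of $M^{+}_{k+1/2}(R)$, the Hecke algebra over $R$, and $W^{+}(R)$. There is a $u\in R^{\times}$ such that for every linear form $\lambda$ on $W^{+}(\C)$,
	$$
		\det\big(\lambda B(x_{i},x_{j})\big)=u\,I_{k}\det\big(\lambda(t_{i}h_{j})\big).
	$$
\end{lemma}

\pf
Write $\lambda=\sum b_{i}[f_{i},\cdot\,]$. Both determinants are multiples of $\prod b_{i}$, and their ratio is
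\begin{equation}
	\label{ratio}
	\frac{\det(x_{j}(g_{i}))^{2}\prod a_{i}}{\det(t_{j}(f_{i}))\,\det([f_{i},h_{j}])}.
\end{equation}
Here we regard the Hecke algebra as the dual of $M_{2k}(R)$. In both weights there is an integral form with constant term 1. We may therefore choose the bases so that $x_{0}$ and $t_{0}$ are the constant terms, and $h_{0}=1-z^{w}$. These three kill cusp forms, so the index $0$ contributes a factor $\pm2$ to (\ref{ratio}).

For the remaining indices $i,j\ge1$ we have
$$
	\prod\langle g_{i},g_{i}\rangle=\det(x_{j}(g_{i}))^{2}\,\D_{k+1/2},\qquad
	\prod\langle f_{i},f_{i}\rangle=\det(t_{j}(f_{i}))^{2}\,\D_{2k}.
$$
By Lemma \ref{poly}(c), $\det([f_{i},h_{j}])$ is a unit of $R$ times $\det(t_{j}(f_{i}))\,\Omega^{-}$. This gives the formula. Taking $\lambda$ rational with all $b_{i}\ne0$ shows that $I_{k}\in\Q$.
\eop

\begin{lemma}
	\label{small}
	For $2\le k\le13$ we have $I_{k}\in R^{\times}$.
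\end{lemma}

\pf
There is nothing to prove for $k=2,3,4,5,7$. Otherwise $n=1$, except that $n=2$ for $k=12$. Let $D=1$ for even $k$ and $D=-3$ for odd $k$. The lattice $S^{+}_{k+1/2}(\Z)$ has basis $q^{|D|}+\cdots$, together with $q^{4}+\cdots$ when $k=12$ (see \cite{DJ}). By (\ref{squares}), $c_{D}$ generates its dual as a Hecke module.

Suppose that the $P_{D,D'}$ span $W^{+}(R)/Rh_{0}$. Then $B(c_{D},c_{D})$ generates this Hecke module. For $j\ge1$ we may take $x_{j}=t_{j}c_{D}$ and $h_{j}=t_{j}B(c_{D},c_{D})$, and (\ref{ratio}) becomes $\pm2$.

It remains to check the spanning. The forms in (\ref{cyclepoly}) are:
\begin{itemize}
	\item for $P_{1,5}$: $z^{2}\pm z-1$;
	\item for $P_{1,8}$: $z^{2}-2$, $2z^{2}-1$ and $z^{2}\pm2z-1$;
	\item for $P_{-3,-4}$: $z^{2}-3$ and $z^{2}\pm2z-2$ with sign $+$, and $3z^{2}-1$ and $2z^{2}\pm2z-1$ with sign $-$.
\end{itemize}
For $k=6,8,10$, the coefficient of $z^{2}$ in $P_{1,5}$ is $(k-1)(4-k)$. For $k=9,11$, the coefficient of $z^{2}$ in $P_{-3,-4}$ is $-2^{8}\cdot3\cdot7$ and $-2^{9}\cdot3^{2}\cdot5^{2}$ respectively. All of these are units of $R$. For $k=13$, the coefficients of $z^{2}$ and $z^{4}$ in $P_{-3,-4}$ are
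$$
	-2^{7}\cdot3^{3}\cdot11\cdot43,\qquad 2^{4}\cdot3^{2}\cdot5\cdot7\cdot11\cdot97,
$$
which generate the unit ideal. For $k=12$, the coefficients of $z^{2}$ and $z^{4}$ in $P_{1,5}$ and $P_{1,8}$ give
$$
	\det\begin{pmatrix}-88&220\\10868&-35090\end{pmatrix}=2^{7}\cdot3^{2}\cdot5\cdot11^{2},
$$
which is again a unit.
\eop

\section{Proofs of the main results}

\textit{Proof of Theorem \ref{period}.}
By (\ref{haberland}) we have $I_{k}\sim\Omega^{+}/\D_{k+1/2}$. By Proposition \ref{leading},
$$
	\Phi(k)X^{*}(k)\sim\frac{\D_{k+1/2}^{2}\,\Omega^{-}}{\D_{2k}\,\Omega^{+}}\sim I_{k}^{-2}.
$$
Lemma \ref{Xstep} and Proposition \ref{Phistep} now give $I_{k}\sim I_{k-12}$ for $k\ge14$. By Lemma \ref{small} and induction, $I_{k}\sim1$ for all $k$.
\eop

Since $I_{k}$ is rational and $\pi$ is transcendental, it follows that $I_{k}\in R^{\times}$.

\begin{theorem}
	\label{perfect}
	Let $p>2k+1$ and assume (G). Then the dual of $W^{+}(\Z_{p})$ is free over $\T$ on one generator $\lambda$, and the map $x\mapsto\lambda B(x,\cdot\,)$ is an isomorphism from $\N$ to $M^{+}_{k+1/2}(\Z_{p})$.
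\end{theorem}

\pf
By Theorem \ref{free} and (G), the ring $\T$ is Gorenstein and $W^{+}(\Z_{p})$ is free of rank one. Hence $\lambda$ exists, and $\det(\lambda(t_{i}h_{j}))$ is a unit. The form $\lambda B$ on $\N$ is integral by Lemma \ref{integral}. Its discriminant is a unit by Lemma \ref{disc}.
\eop

\textit{Proof of Theorem \ref{main}.}
Suppose first that $p>2k+1$. The isomorphism of Theorem \ref{perfect} takes the primitive vector $c_{0}$ to $\pm\lambda(h_{0})H$. Hence $H$ is non-zero modulo $p$. Its constant term is divisible by $p$, so some $L(1-k,\chi_{D})$ is a unit.

In general write $k=k_{0}+j(p-1)/2$ with $2\le k_{0}\le(p-3)/2$. The pair $(p,2k_{0})$ is irregular and satisfies (G), so some $L(1-k_{0},\chi_{D_{0}})$ is a unit. Let $\chi_{D}$ be the primitive character attached to $\chi_{D_{0}}(\frac{\cdot}{p})^{j}$. By the Kummer congruences, $L(1-k,\chi_{D})$ is a unit.

Thus, in every case, evaluation at $H$ is a non-zero homomorphism $\N_{\e}\to\T/\e$ which kills $c_{0}$. Part (a) now follows from Lemma \ref{generate}.

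Choose $D\ne D'$ as in (a). Then $[G,B(c_{D},c_{D'})]$ is a unit. By Theorem \ref{free}(b) and (c), the element $B(c_{D},c_{D'})$ generates $W^{+}(\Z_{p})_{\e}$. By Lemma \ref{integral}, $B(c_{D},\cdot\,)$ is therefore a surjection from $\N_{\e}$ to $W^{+}(\Z_{p})_{\e}$. The two lattices have the same rank, so it is an isomorphism, and $\N_{\e}$ is free on $c_{D'}$.

Dualizing, we obtain an isomorphism $M^{+}_{k+1/2}(\Z_{p})_{\e}\to M_{2k}(\Z_{p})_{\e}$ which takes $H$ to $c_{D'}(H)G$. Dividing by the unit $c_{D'}(H)$ gives (b). For (c), let $g$ be the preimage of $f$ under this isomorphism.
\eop

\textit{Proof of Theorem \ref{twists}.}
Let $f=f_{i}$. Rescale $g_{i}$ to equal $g$, adjusting $a_{i}$ so that (\ref{kohnen}) still holds. Write $\lambda=\sum b_{j}[f_{j},\cdot\,]$. The isomorphism of Theorem \ref{perfect} is $x\mapsto\sum a_{j}b_{j}x(g_{j})g_{j}$. Projecting to the line of $g$ shows that $a_{i}b_{i}\xi_{g}$ is a unit.

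Extend scalars to $\overline{\Z}_{p}$. By duality with $M_{2k}$, the elements of $\T$ which kill every eigenform except $f$ are the multiples of $\xi_{f}$ times the idempotent of $f$. Applying this element to the generator $\lambda$, we see that $\xi_{f}b_{i}[f,\cdot\,]$ is a primitive linear form on $W^{+}$. By Lemma \ref{poly}(c), so is $\omega_{f}^{-1}[f,\cdot\,]$. Hence $a_{i}/\omega_{f}$ is a unit times $\xi_{f}/\xi_{g}$.

The formula now follows from (\ref{kohnen}), since $C_{D,D}(f)=\pm\omega_{f}L^{alg}(f,D)$ (see \cite{kohnen85}). The numbers $L^{alg}(f,D)$ are integral, and some $c_{D}(g)$ is a unit by (\ref{squares}). So $\xi_{g}$ divides $\xi_{f}$. Their ratio is a unit if $\xi_{f}$ is a unit. It is also a unit if $f\equiv G$, by Theorem \ref{main}(b).
\eop

\end{document}
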